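\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title[Second coefficients]{Second coefficients of generalized Hilbert--Kunz functions and Frobenius Betti numbers}
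\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend a theorem of Huneke, McDermott and Monsky from Hilbert--Kunz functions to local cohomology and higher Tor. Let $(R,\m)$ be an excellent normal local ring of characteristic $p$ and dimension $d\ge 2$, and let $M$ be a finitely generated module of finite projective dimension on the punctured spectrum. Then the lengths of $H^0_\m(F^e(M))$ and of $\Tor_i^R(M,{}^eR)$, $i\ge1$, have the form $\alpha q^d+\beta q^{d-1}+O(q^{d-2})$, where $q=p^e$. The leading coefficient exists over every Noetherian local ring of characteristic $p$ and positive dimension.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in Hilbert--Kunz theory is to describe how the lengths obtained by iterating the Frobenius map depend on $q=p^e$. Let $(R,\m,k)$ be a local ring of characteristic $p>0$ and dimension $d$. Write ${}^eR$ for $R$ viewed as an algebra over itself by the $e$th power of Frobenius, and $F^e(M)=M\otimes_R{}^eR$. The Hilbert--Kunz function $\ell(R/I^{[q]})$ of an $\m$-primary ideal $I$ has two standard extensions. One is the \emph{generalized Hilbert--Kunz function} $\ell(H^0_\m(F^e(M)))$ of a finitely generated module $M$ (\cite{EY}, \cite{DS}). The other is $\ell(\Tor^R_i(M,{}^eR))$, whose leading coefficient is the $i$th \emph{Frobenius Betti number} when $M$ has finite length \cite{DHN}. For each such function $f$ there are two questions:

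\begin{itemize}
\item Is $f(e)=\alpha q^d+O(q^{d-1})$ for some $\alpha$?
\item If $R$ is normal, is $f(e)=\alpha q^d+\beta q^{d-1}+O(q^{d-2})$ for some $\alpha$ and $\beta$?
\end{itemize}

For $\ell(R/I^{[q]})$ the first question was answered by Monsky \cite{Mo}. The second was answered by Huneke, McDermott and Monsky \cite{HMM} for excellent rings with perfect residue field. Normality was later weakened to regularity in codimension one (\cite{HY}, \cite{CK}), and Kurano \cite{Kur} showed that $\beta=0$ for $\mathbb Q$-Gorenstein rings.

Less is known about the two extensions. Seibert \cite{Se} settled the first question for $\Tor_i$ when $M$ has finite length. Dao and Smirnov \cite{DS} proved that $\ell(H^0_\m(F^e(M)))/q^d$ converges if $M$ has finite projective dimension on the punctured spectrum and $R$ is excellent, equidimensional and Cohen--Macaulay on the punctured spectrum. Some hypothesis on $M$ is needed: Truong and Yen \cite{TY} recently found normal Gorenstein domains over which this ratio is unbounded, and others over which it oscillates. On the second question we know of results only in special situations. Brenner and Caminata \cite{BC} treated graded modules over two-dimensional normal standard graded domains, and Vraciu \cite{Vr} reduced generalized Hilbert--Kunz functions of ideals to ordinary ones under the additional condition known as (LC).

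We answer the second question under the hypothesis that Dao and Smirnov place on the module.

\begin{thm}\label{intro}
Let $(R,\m)$ be an excellent normal local ring of characteristic $p$ and dimension $d\ge2$. Let $M$ be a finitely generated $R$-module such that $\pd_{R_P}M_P<\infty$ for all primes $P\ne\m$. Let $f(e)$ be the length of $H^0_\m(F^e(M))$, or the length of $\Tor^R_i(M,{}^eR)$ for a fixed $i\ge1$. Then there are real numbers $\alpha$ and $\beta$ such that
$$f(e)=\alpha q^d+\beta q^{d-1}+O(q^{d-2}).$$
If the completion of $R$ is $\mathbb Q$-Gorenstein, then $\beta=0$.
\end{thm}

The theorem of Huneke, McDermott and Monsky for $\ell(R/I^{[q]})$ is the case $M=R/I$ of the statement about $H^0_\m$. The hypothesis on $M$ holds for all modules of finite length, and for all finitely generated modules if $R$ is an isolated singularity. The full result, Theorem \ref{main}, also covers higher local cohomology, and it answers the first question for these modules with no excellence, equidimensionality or Cohen--Macaulay assumption on $R$. The next example shows that $\beta$ can be nonzero for a module of positive dimension, and that the error term cannot be lowered.

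\begin{ex}
Let $R$ be the ring $k[a_ib_j\mid 1\le i\le2,\ 1\le j\le3]$ localized at its homogeneous maximal ideal, a normal isolated singularity of dimension four, and let $P=(a_1b_1,a_2b_1)$. The saturation of $P^{[q]}$ is generated by the monomials of $R$ divisible by $b_1^q$. Counting those which are not in $P^{[q]}$ gives
$$\ell(H^0_\m(R/P^{[q]}))=\sum_{n=0}^{q-2}(q-1-n)\binom{n+2}{2}=\frac{q^4+2q^3-q^2-2q}{24}.$$
\end{ex}

The plan of passing through the divisor class group is that of \cite{HMM}, and the role of the canonical class was found by Kurano \cite{Kur}. The functors considered here are not right exact, and the additional work lies in controlling their connecting maps. We do this by bounding the part of a homology module that is killed by two parameters (Lemma \ref{annihilator}). Bounds for annihilators and socles in the rings $R/I^{[q]}$ are due to Yackel \cite{Ya}; see also \cite{Li}. Koszul homology of cohomology modules on linear forms is used for related estimates in \cite{MM}. The reduction of local cohomology to the canonical module in Lemma \ref{duality} refines an argument of \cite{DS}.

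All rings are commutative and Noetherian. We regard $F^e(M)$ and $\Tor_i^R(M,{}^eR)$ as modules over the ring ${}^eR=R$, and take lengths accordingly. Constants implicit in $O(\cdot)$ may depend on everything except $e$. Our references for standard facts are \cite{Mat} and \cite{BH}.

\section{The Main Result}

Let $(R,\m,k)$ be a local ring of characteristic $p$ and dimension $d$. For a finitely generated $R$-module $M$ and an integer $j$, put
$$f_j(e)=\begin{cases}\ell(H^j_\m(F^e(M)))&\text{if }j\ge0,\\ \ell(\Tor^R_{-j}(M,{}^eR))&\text{if }j<0.\end{cases}$$
Following \cite{CK}, we say that $R$ satisfies $(R_1')$ if $R_P$ is a discrete valuation ring for every prime $P$ with $\dim R/P=d-1$. A complete normal local ring satisfies $(R_1')$. It is called \emph{$\mathbb Q$-Gorenstein} if the class of its canonical module has finite order in the divisor class group.

\begin{thm}\label{main}
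Assume that $d\ge1$, that $\pd_{R_P}M_P<\infty$ for all primes $P\neq\m$, and that $H^i_\m(M)$ has finite length for all $i\le j$. Then $f_j(e)$ is finite for all $e$, and the following hold.
\begin{enumerate}[{\rm (a)}]
\item There is a real number $\alpha$ with $f_j(e)=\alpha q^d+O(q^{d-1})$.
\item If $d\ge2$ and $\hat R$ satisfies $(R_1')$, there is a real number $\beta$ with
$$f_j(e)=\alpha q^d+\beta q^{d-1}+O(q^{d-2}).$$
\item If $d\ge2$ and $\hat R$ is normal and $\mathbb Q$-Gorenstein, then $\beta=0$.
\end{enumerate}
\end{thm}

We comment on the statement and then turn to the lemmas from which it follows.

\begin{rmk}
\begin{enumerate}[(a)]
\item The hypothesis on $H^i_\m(M)$ is automatic for $j\le0$. As the completion of an excellent normal local ring is normal, Theorem \ref{intro} is a special case of Theorem \ref{main}.
\item Condition $(R_1')$ cannot be omitted, even for $M=k$ and $j=0$. Adjoining a variable to an example of Monsky \cite{Mo}, take $R=k[[x,y,z]]/(x^5-y^5)$ with $p\equiv\pm2\pmod 5$. For large $e$, the function $f_0(e)$ alternates between $5q^2-4q$ and $5q^2-6q$.
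\item Let $X$ be a smooth projective variety of dimension $n$ over an algebraically closed field of characteristic $p$, with a very ample sheaf $\mathcal O(1)$ and a vector bundle $\mathcal E$. Apply the theorem to the module $\bigoplus_tH^0(X,\mathcal E(t))$ over the section ring, localized at the vertex. For $0<i<n$ we obtain
$$\sum_{t\in\mathbb Z}h^i(X,(F^{e*}\mathcal E)(t))=\alpha q^{n+1}+\beta q^n+O(q^{n-1}).$$
The existence of $\alpha$ here was proved in \cite{DS}.
\end{enumerate}
\end{rmk}

Let $G$ be a complex of finitely generated free $R$-modules, possibly unbounded. Then $F^e(G)$ is obtained by raising the entries of the differentials to the $q$th power. For a finitely generated module $N$ we write
$$h_i^e(N)=\ell\big(H_i(F^e(G)\otimes_RN)\big).$$
Let $k(P)$ be the residue field of $R_P$, and consider the condition
\begin{equation}\tag{$E_i$}
H_i(G\otimes_Rk(P))=0\quad\text{for all primes }P\ne\m.
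\end{equation}
We call $G$ \emph{admissible} if it satisfies $(E_i)$ for every $i$. The complexes that arise from local cohomology need not be admissible, but the first lemma lets us replace them by ones that are.

\begin{lem}\label{extend}
Suppose $G$ satisfies $(E_i)$. Then $h^e_i(N)$ is finite for all $e$ and $N$, and there is an admissible complex that agrees with $G$ on the piece $G_{i+1}\to G_i\to G_{i-1}$.
\end{lem}

{\it Proof:} Call the two maps $a$ and $b$, and localize the piece at $P\ne\m$. Split off summands of the form $R_P\xrightarrow{1}R_P$ until all remaining entries lie in $PR_P$. By $(E_i)$, the remaining complex is zero in degree $i$. This decomposition is preserved by $F^e$ and by tensoring with $N$, so $H_i(F^e(G)\otimes N)_P=0$. This gives the first claim.

The decomposition also shows that $\coker a$ and $\coker b^*$ are free at $P$, where $(-)^*=\Hom_R(-,R)$. Continue the piece to the left by a free resolution of $\coker a$ beginning with $a$. Continue it to the right by the dual of a free resolution of $\coker b^*$ beginning with $b^*$. Both resolutions split at every $P\ne\m$, so the resulting complex is admissible.
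\qed

\begin{lem}\label{sequence}
Let $b<a$ be integers, and let $(s_e)$ be a real sequence with $s_{e+1}=p^as_e+O(q^b)$. Then $s_e=\gamma q^a+O(q^b)$ for some $\gamma\in\mathbb R$.
\end{lem}

{\it Proof:} The successive differences of $s_e/q^a$ are $O(q^{b-a})$. Summing a geometric series shows that $s_e/q^a$ has a limit $\gamma$ and differs from it by $O(q^{b-a})$.
\qed

\medskip

We record two standard facts. First, lengths, dimensions of finitely generated modules and the conditions $(E_i)$ are preserved by a flat local extension $R\to S$ for which $\m S$ is the maximal ideal of $S$. There is always such an extension with $S$ complete and its residue field perfect. Second, suppose $R$ is complete and $\kappa=[k:k^p]$ is finite. Let $F_*N$ be $N$ with scalars restricted along Frobenius. Then $F_*N$ is finitely generated, and $F^e(G)\otimes F_*N\cong F_*(F^{e+1}(G)\otimes N)$. Hence
\begin{equation}\label{shift}
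h_i^e(F_*N)=\kappa\,h_i^{e+1}(N).
\end{equation}
In this situation one also has, by \cite{Ku},
\begin{equation}\label{kunz}
[k(P):k(P)^p]=\kappa\,p^{\dim R/P}\quad\text{for every prime }P.
\end{equation}

The next lemma is due to Seibert \cite{Se}. We include the short proof in the form that we need.

\begin{lem}\label{seibert}
Let $G$ be admissible and $n\ge0$. The following hold for all $i$.
\begin{enumerate}[{\rm (a)}]
\item If $\dim N\le n$, then $h_i^e(N)=O(q^n)$. If moreover $n\ge1$, then $h_i^e(N)=\gamma q^n+O(q^{n-1})$ for some $\gamma$.
\item If a map $N\to N'$ of finitely generated modules has kernel and cokernel of dimension at most $n$, then $h^e_i(N)=h^e_i(N')+O(q^n)$.
\end{enumerate}
\end{lem}

{\it Proof:} For each $n$, part (b) follows from (a) by factoring the map through its image and using the long exact homology sequences. We prove (a) by induction on $n$, and may assume $R$ is complete and $k$ is perfect. If $n=0$, then $h_i^e(N)\le\ell(N)\rank G_i$.

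Let $n\ge1$; we may assume $\dim N=n$. By \eqref{shift} we may replace $N$ by $F^s_*N$ for large $s$, and so assume that $\ann N$ is a radical ideal. Let $W$ be the complement of the union of the primes $P\in\Supp N$ with $\dim R/P=n$. Then $W^{-1}(R/\ann N)$ is the product of the corresponding fields $k(P)$, and \eqref{kunz} gives $W^{-1}F_*N\cong W^{-1}N^{\oplus p^n}$. Thus there is a map $N^{\oplus p^n}\to F_*N$ whose kernel and cokernel have dimension less than $n$. By induction and \eqref{shift},
$$h_i^{e+1}(N)=p^nh^e_i(N)+O(q^{n-1}).$$
Now apply Lemma \ref{sequence}.
\qed

\medskip

The rest of the argument depends on the following estimate.

\begin{lem}\label{annihilator}
Let $G$ be admissible, let $N$ be finitely generated, and let $c\in\{1,2\}$ with $c\le d$. If $J$ is an ideal with $\dim R/J\le d-c$, then for all $i$
$$\ell\big(0:_{H_i(F^e(G)\otimes N)}J\big)=O(q^{d-c}).$$
\end{lem}

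{\it Proof:} We may assume $J\ne R$. By prime avoidance, $J$ contains a sequence $\mathbf x=x_1,\dots,x_c$ with $\dim R/(\mathbf x)=d-c$. Let $K$ be the Koszul complex on $\mathbf x$. Put $X=F^e(G)\otimes N$ and $H=H_i(X)$. Then $(0:_HJ)\subseteq H_c(\mathbf x;H)$. Since $H$ has finite length, $\sum_a(-1)^a\ell(H_a(\mathbf x;H))=0$. For $c=2$ this reads $\ell(H_1)=\ell(H_0)+\ell(H_2)$. So for both values of $c$,
$$\ell(0:_HJ)\le\ell(H_1(\mathbf x;H)).$$

As $K$ is bounded, both spectral sequences of the double complex $K\otimes X$ converge. One of them is
$$E^2_{a,b}=H_a(\mathbf x;H_b(X))\Longrightarrow H_{a+b}(K\otimes X).$$
It is concentrated in the columns $0\le a\le2$, and its differentials lower $a$ by at least two. Hence the column $a=1$ survives unchanged, and
$$\ell(H_1(\mathbf x;H))\le\ell(H_{i+1}(K\otimes X)).$$
Since the terms of $F^e(G)$ are free, the other spectral sequence gives
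$$\ell(H_{i+1}(K\otimes X))\le\sum_{a=0}^c h^e_{i+1-a}\big(H_a(\mathbf x;N)\big).$$
The modules $H_a(\mathbf x;N)$ do not depend on $e$ and have dimension at most $d-c$. The last sum is therefore $O(q^{d-c})$ by Lemma \ref{seibert}.
\qed

\begin{lem}\label{additive}
Let $G$ be admissible and $d\ge2$. Suppose that an exact sequence $0\to N'\to N\to N''\to0$ of finitely generated modules splits at every prime $P$ with $\dim R/P\ge d-1$. Then
$$h^e_i(N)=h^e_i(N')+h^e_i(N'')+O(q^{d-2}).$$
\end{lem}

{\it Proof:} Let $J$ be the annihilator of the class of the sequence in $\Ext^1_R(N'',N')$. By hypothesis $\dim R/J\le d-2$. For $x\in J$, multiplication by $x$ on $N'$ extends to a map $N\to N'$. Hence $J$ kills
$$Z^e_t=\ker\big(H_t(F^e(G)\otimes N')\to H_t(F^e(G)\otimes N)\big)$$
for all $t$ and $e$, and $\ell(Z^e_t)=O(q^{d-2})$ by Lemma \ref{annihilator}. The long exact sequence gives
$$h^e_i(N)=h^e_i(N')+h^e_i(N'')-\ell(Z^e_i)-\ell(Z^e_{i-1}),$$
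and the lemma follows.
\qed

\medskip

When $R$ is complete we write $\omega$ for the Matlis dual of $H^d_\m(R)$. If $R$ is also normal, a finitely generated module $N$ has a determinant class $\cl(N)\in\Cl(R)$ (\cite[Ch.~VII, \S4]{Bo}). We choose the sign so that $\cl(I)$ is the class of $I$ for a divisorial ideal $I$. The function $\cl$ is additive on short exact sequences, and $\cl(T)=-\sum_{\operatorname{ht}P=1}\ell(T_P)\cl(P)$ for a torsion module $T$.

\begin{lem}\label{normal}
Let $R$ be complete and normal, with $d\ge2$ and $\kappa=[k:k^p]<\infty$. Let $G$ be admissible and fix $i$. There are a real number $\alpha$ and a homomorphism $\tau:\Cl(R)\to\mathbb R$ such that, for every finitely generated torsion-free module $N$ of rank $n$,
$$h^e_i(N)=n\alpha q^d+\Big(\tau(\cl(N))-\frac n2\,\tau(\cl(\omega))\Big)q^{d-1}+O(q^{d-2}).$$
\end{lem}

{\it Proof:} Let $\mathcal A$ be the vector space of real sequences modulo those that are $O(q^{d-2})$, and let $h(N)\in\mathcal A$ be the class of $(h_i^e(N))_e$. A torsion-free module is free at the primes of height at most one. So by Lemma \ref{additive}, $h$ is additive on short exact sequences of torsion-free modules.

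For a nonzero ideal $I$ we have $h(I)=h(I^{**})$ by Lemma \ref{seibert}(b). Hence $\delta(\cl(I))=h(I)-h(R)$ defines a function $\delta:\Cl(R)\to\mathcal A$. By the approximation theorem for Krull domains, any two classes are represented by divisorial ideals $I_1,I_2$ that lie in no common prime of height one. Then $\cl(I_1\cap I_2)=\cl(I_1)+\cl(I_2)$ and $h(I_1+I_2)=h(R)$. The exact sequence
$$0\to I_1\cap I_2\to I_1\oplus I_2\to I_1+I_2\to0$$
shows that $\delta$ is a homomorphism. We extend it linearly to $\Cl(R)\otimes\mathbb Q$. Put
$$\psi=h(R)+\tfrac12\delta(\cl(\omega)),\qquad \nu(N)=\cl(N)-\tfrac n2\cl(\omega)\in\Cl(R)\otimes\mathbb Q.$$
A torsion-free module $N$ of rank $n$ has a filtration with $n$ factors, each isomorphic to a nonzero ideal. Therefore
\begin{equation}\label{class}
h(N)=n\,h(R)+\delta(\cl(N))=n\psi+\delta(\nu(N)).
\end{equation}

Next we compute $\nu(F_*N)$. By \eqref{kunz}, $F_*N$ has rank $n\kappa p^d$, and $\cl(F_*T)=\kappa p^{d-1}\cl(T)$ for every finitely generated torsion module $T$. Applying $F_*$ to an exact sequence $0\to R^n\to N\to T\to0$ gives
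$$\cl(F_*N)=n\cl(F_*R)+\kappa p^{d-1}\cl(N).$$
By duality $F_*\omega\cong\Hom_R(F_*R,\omega)$, so $\cl(F_*\omega)=\kappa p^d\cl(\omega)-\cl(F_*R)$. Comparing with the preceding formula for $N=\omega$, we find
$$2\cl(F_*R)=\kappa(p^d-p^{d-1})\cl(\omega).$$
It follows that $\nu(F_*N)=\kappa p^{d-1}\nu(N)$.

Let $\sigma$ be the endomorphism of $\mathcal A$ induced by $(s_e)\mapsto(s_{e+1})$. Applying \eqref{class} to $F_*N$ and using \eqref{shift}, we obtain
$$\sigma h(N)=np^d\psi+p^{d-1}\delta(\nu(N)).$$
For $N=R\oplus\omega$ we have $\nu(N)=0$ and $h(N)=2\psi$, so $\sigma\psi=p^d\psi$. Subtracting the case $N=R$ from the case $N=I$ gives $\sigma\delta(\cl(I))=p^{d-1}\delta(\cl(I))$. By Lemma \ref{sequence}, $\psi$ is represented by $\alpha q^d$ and $\delta(\cl(I))$ by $\tau(\cl(I))q^{d-1}$, for unique real numbers $\alpha$ and $\tau(\cl(I))$. The function $\tau$ is additive because $\delta$ is. Substituting in \eqref{class} finishes the proof.
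\qed

\medskip

We now remove the restrictions on the module, the residue field and the ring.

\begin{lem}\label{general}
Let $R$ be complete and satisfy $(R_1')$, with $d\ge2$. If $G$ satisfies $(E_i)$ and $N$ is finitely generated, then
$$h^e_i(N)=\alpha q^d+\beta q^{d-1}+O(q^{d-2})$$
for some $\alpha,\beta\in\mathbb R$. If $R$ is normal and $\mathbb Q$-Gorenstein and $N=\omega$, then $\beta=0$.
\end{lem}

{\it Proof:} By Lemma \ref{extend} we may assume $G$ is admissible.

Suppose first that $R$ is normal and $[k:k^p]<\infty$. Let $T$ be the torsion submodule of $N$. Lemma \ref{additive} gives $h^e_i(N)=h^e_i(T)+h^e_i(N/T)+O(q^{d-2})$. Apply Lemma \ref{seibert}(a) with $n=d-1$ to $T$, and Lemma \ref{normal} to $N/T$. For $N=\omega$ we get $\beta=\frac12\tau(\cl(\omega))$, which is zero if $\cl(\omega)$ has finite order.

Now let $R$ be normal with arbitrary residue field. We use the $\Gamma$-construction of Hochster and Huneke \cite[\S6]{HH}. To each cofinite subset $\Gamma$ of a $p$-basis of a coefficient field, it assigns an $F$-finite (hence excellent) local ring $R^\Gamma$, faithfully flat and purely inseparable over $R$, with maximal ideal $\m R^\Gamma$. For $\Gamma'\subseteq\Gamma$ the map $R^{\Gamma'}\to R^\Gamma$ is faithfully flat. For each prime $P$ of $R$, the ideal $PR^\Gamma$ is prime for all sufficiently small $\Gamma$.

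Identify $\Spec R^\Gamma$ with $\Spec R$. The regular loci of the rings $R^\Gamma$ are open, lie in the regular locus of $R$, and grow as $\Gamma$ shrinks. They cover the regular locus of $R$, since $(R^\Gamma)_P$ is regular when $R_P$ is regular and $PR^\Gamma$ is prime. By quasi-compactness, one of them equals the regular locus of $R$. This $R^\Gamma$ satisfies Serre's condition $(R_1)$, and it satisfies $(S_2)$ because it is flat over $R$ with zero-dimensional fibers. Its completion $S$ is therefore normal, and the residue field of $S$ is finite over its subfield of $p$th powers. As $R\to S$ is flat and its closed fiber is a field, $\omega\otimes_RS$ is the canonical module of $S$. In particular $S$ is $\mathbb Q$-Gorenstein if $R$ is. The previous case applies to $G\otimes S$ and $N\otimes S$, and the lengths are unchanged.

In general, let $S_1,\dots,S_r$ be the normalizations of the rings $R/P$, where $P$ runs over the primes with $\dim R/P=d$. They are complete normal local domains of dimension $d$, finite over $R$. By $(R_1')$, the map $R\to\prod_tS_t$ is an isomorphism at all primes $P$ with $\dim R/P\ge d-1$. Lemma \ref{seibert}(b) gives
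$$h_i^e(N)=\sum_th^e_i(N\otimes_RS_t)+O(q^{d-2}).$$
Each $G\otimes S_t$ is admissible over $S_t$, and length over $R$ is a fixed multiple of length over $S_t$. So the normal case applies to each summand.
\qed

\medskip

It remains to compare $f_j$ with a function of the form $h_i^e(N)$. Lemma \ref{annihilator} enters a second time here, in place of a Cohen--Macaulay hypothesis.

\begin{lem}\label{duality}
Let $R$ be complete, and let $R$, $M$ and $j$ satisfy the assumptions of Theorem \ref{main}. Let $L$ be a resolution of $M$ by finitely generated free modules, and put $G=\Hom_R(L,R)$, so that $G_{-a}=L_a^*$. Then $G$ satisfies $(E_{j-d})$, each $f_j(e)$ is finite, and
$$f_j(e)=h^e_{j-d}(\omega)+O(q^{d-c}),$$
where $c=2$ if $d\ge2$ and $R$ satisfies $(R_1')$, and $c=1$ otherwise.
\end{lem}

{\it Proof:} We write $H^a=H_{-a}$, and $(-)^\vee$ for the Matlis dual. For a finitely generated module $N$, local duality over a regular local ring mapping onto $R$, and over its localizations, shows that $H^t_\m(N)^\vee$ is finitely generated and that
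\begin{equation}\label{support}
P\in\Supp H^t_\m(N)^\vee\iff H^{t-\dim R/P}_{PR_P}(N_P)\ne0.
\end{equation}
Let $P\ne\m$ be in the support of $M$. By \eqref{support} and the assumption on $H^i_\m(M)$, we have $\depth M_P+\dim R/P>j$. The Auslander--Buchsbaum formula then gives $\pd M_P<\depth R_P+\dim R/P-j$. Since $H^a(G\otimes k(P))=\Ext^a_{R_P}(M_P,k(P))$, we conclude that for every prime $P\ne\m$,
\begin{equation}\label{vanish}
H^a(G\otimes k(P))=0\quad\text{if }a\ge\depth R_P+\dim R/P-j.
\end{equation}
This applies to $a=d-j$, so $G$ satisfies $(E_{j-d})$.

Let $C$ be the \v Cech complex on a system of parameters of $R$, with $C^0=R$. By a theorem of Peskine and Szpiro \cite{PS}, Frobenius takes a free resolution of a finitely generated module of finite projective dimension to a resolution. So the kernel $Y$ of the surjection of complexes $F^e(L)\to F^e(M)$ has cohomology of finite length, concentrated in negative degrees. It follows that $Y\otimes C\to Y$ is a quasi-isomorphism. The long exact sequence now shows that $H^j(F^e(L)\otimes C)$ is $H^j_\m(F^e(M))$ for $j\ge0$, and is $\Tor^R_{-j}(M,{}^eR)$ for $j<0$. Let $D$ be the Matlis dual of $C$, indexed by $D^s=(C^{d-s})^\vee$. Taking duals, we get
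$$f_j(e)=\ell\big(H^{d-j}(F^e(G)\otimes D)\big).$$

We have $H^s(D)=H^{d-s}_\m(R)^\vee$. In particular $\omega=H^0(D)$ is a subcomplex of $D$; let $D'=D/\omega$. There is an exact sequence
\begin{align*}
H^{d-j-1}(F^e(G)\otimes D')&\xrightarrow{\ \partial\ }H^{d-j}(F^e(G)\otimes\omega)\\
&\longrightarrow H^{d-j}(F^e(G)\otimes D)\longrightarrow H^{d-j}(F^e(G)\otimes D').
\end{align*}
It suffices to show that the last term and the image of $\partial$ have length $O(q^{d-c})$.

The cohomology modules of $D'$ are the $H^s(D)$ with $1\le s\le d$. Filtering $D'$ by truncations, we see that $H^t(F^e(G)\otimes D')$ has a filtration whose factors are subquotients of the modules $H^{t-s}(F^e(G)\otimes H^s(D))$, one for each such $s$. By \eqref{support},
\begin{equation}\label{depth}
\depth R_P+\dim R/P\le d-s\quad\text{for all }P\in\Supp H^s(D).
\end{equation}
Hence $\dim H^s(D)\le d-s$. Under $(R_1')$ we also have $\dim H^1(D)\le d-2$, because $\depth R_P=1$ when $\dim R/P=d-1$. In either case $\dim H^s(D)\le d-c$ for all $s\ge1$.

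Suppose $s\ge1$ and $H^s(D)\ne0$, and let $R_s=R/\ann H^s(D)$. By \eqref{vanish} and \eqref{depth}, the complex $G\otimes R_s$ satisfies $(E_{j+s-d})$ over $R_s$. Lemmas \ref{extend} and \ref{seibert}, applied over $R_s$, show that $H^{d-j-s}(F^e(G)\otimes H^s(D))$ has length $O(q^{d-c})$. This bounds the last term of the sequence.

The source of $\partial$ may have infinite length. However, it is killed by the ideal $J=\prod_{s=1}^d\ann H^s(D)$, which is independent of $e$ and has $\dim R/J\le d-c$. So the image of $\partial$ is a submodule of $H^{d-j}(F^e(G)\otimes\omega)$ killed by $J$. Its length is $O(q^{d-c})$ by Lemmas \ref{extend} and \ref{annihilator}.
\qed

\medskip

{\it Proof of Theorem \ref{main}:} Passing to $\hat R$ preserves the hypotheses on $M$ and does not change $f_j$, so we may assume $R$ is complete. Let $G$ be the complex of Lemma \ref{duality}, which satisfies $(E_{j-d})$. By Lemmas \ref{extend} and \ref{seibert}(a) we have $h^e_{j-d}(\omega)=\alpha q^d+O(q^{d-1})$, and (a) follows from Lemma \ref{duality}. If $d\ge2$ and $R$ satisfies $(R_1')$, the same lemma gives
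$$f_j(e)=h^e_{j-d}(\omega)+O(q^{d-2}).$$
Parts (b) and (c) now follow from Lemma \ref{general} with $N=\omega$.
\qed

\begin{thebibliography}{HMM}

\bibitem[Bo]{Bo} N. Bourbaki, \emph{Commutative Algebra, Chapters 1--7}, Springer, 1989.

\bibitem[BC]{BC} H. Brenner and A. Caminata, \emph{Generalized Hilbert--Kunz function in graded dimension 2}, Nagoya Math. J. \textbf{230} (2018).

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, Cambridge University Press, 1993.

\bibitem[CK]{CK} C.-Y. J. Chan and K. Kurano, \emph{Hilbert--Kunz functions over rings regular in codimension one}, arXiv:1301.5278.

\bibitem[DS]{DS} H. Dao and I. Smirnov, \emph{On generalized Hilbert--Kunz function and multiplicity}, Israel J. Math. \textbf{237} (2020); arXiv:1305.1833.

\bibitem[DHN]{DHN} A. De Stefani, C. Huneke and L. N\'u\~nez-Betancourt, \emph{Frobenius Betti numbers and modules of finite projective dimension}, arXiv:1412.4266.

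\bibitem[EY]{EY} N. Epstein and Y. Yao, \emph{Some extensions of Hilbert--Kunz multiplicity}, Collect. Math. \textbf{68} (2017).

\bibitem[HH]{HH} M. Hochster and C. Huneke, \emph{$F$-regularity, test elements, and smooth base change}, Trans. Amer. Math. Soc. \textbf{346} (1994).

\bibitem[HY]{HY} M. Hochster and Y. Yao, \emph{Second coefficients of Hilbert--Kunz functions for domains}, preprint.

\bibitem[HMM]{HMM} C. Huneke, M. A. McDermott and P. Monsky, \emph{Hilbert--Kunz functions for normal rings}, Math. Res. Lett. \textbf{11} (2004); arXiv:math/0404191.

\bibitem[Ku]{Ku} E. Kunz, \emph{On Noetherian rings of characteristic $p$}, Amer. J. Math. \textbf{98} (1976).

\bibitem[Kur]{Kur} K. Kurano, \emph{The singular Riemann--Roch theorem and Hilbert--Kunz functions}, J. Algebra \textbf{304} (2006).

\bibitem[Li]{Li} J. Li, \emph{Asymptotic behavior of the socle of Frobenius powers}, arXiv:1204.2338.

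\bibitem[MM]{MM} H. Martin and J. Migliore, \emph{Submodules of the deficiency modules and an extension of Dubreil's theorem}, J. London Math. Soc. \textbf{56} (1997).

\bibitem[Mat]{Mat} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem[Mo]{Mo} P. Monsky, \emph{The Hilbert--Kunz function}, Math. Ann. \textbf{263} (1983).

\bibitem[PS]{PS} C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973).

\bibitem[Se]{Se} G. Seibert, \emph{Complexes with homology of finite length and Frobenius functors}, J. Algebra \textbf{125} (1989).

\bibitem[TY]{TY} H. L. Truong and H. N. Yen, \emph{Asymptotic behavior of generalized Hilbert--Kunz functions}, arXiv:2612.18154.

\bibitem[Vr]{Vr} A. Vraciu, \emph{An observation on generalized Hilbert--Kunz functions}, Proc. Amer. Math. Soc. \textbf{144} (2016).

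\bibitem[Ya]{Ya} C. Yackel, \emph{Bounds on annihilator lengths in families of quotients of Noetherian rings}, J. Algebra \textbf{229} (2000).

\end{thebibliography}

\end{document}
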